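\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algorithmicx}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\pos}{\operatorname{pos}}

\title{An Adaptive Algorithm for\\ Sorting Signed Permutations by Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reversal distance $d$ of a signed permutation can be computed in linear time, while the best bound for producing a shortest sorting sequence is Swenson's $O(n\log n)$.
We show that the logarithmic factor depends only on the density of the overlap graph.
Our deterministic algorithm runs in $O(n+\sum_v\log(1+b(v)))$ time, where $b(v)$ counts the neighbors that precede $v$ in the most favorable ordering of that graph.
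It is not given the ordering, and it never builds the graph.
For a graph with $m$ edges the time is $O(n+d\log(2+m/d))$, which is linear when $m=O(n)$, is $o(n\log n)$ when $m=n^{1+o(1)}$, and is always $O(n\log n)$.
These bounds are for reversals named by the elements at their ends.
When indices are required, we obtain $O(n\log(2+\ell))$ time, where $\ell$ is the average displacement of an element.
The worst case over all permutations is not improved.
\end{abstract}

\section{Introduction}

The first polynomial time algorithm for sorting a signed permutation with the fewest reversals is due to Hannenhalli and Pevzner~\cite{HP}.
Kaplan, Shamir, and Tarjan~\cite{KST} reduced the time to quadratic by working with the \emph{overlap graph}, and Bader, Moret, and Yan~\cite{BMY} computed the length of an optimal sequence in linear time.

Finding the sequence itself has been harder.
Tannier, Bergeron, and Sagot~\cite{TBS} obtained a subquadratic algorithm by inserting reversals into a partial solution that can no longer be extended.
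Their method was implemented in $O(n\log^2n/\log\log n)$ time by Dudek, Gawrychowski, and Starikovskaya~\cite{DGS}, and in $O(n\log n)$ time by Swenson~\cite{Swenson}, which is the best bound known to us.
These algorithms apply every reversal to a datastructure that holds the whole permutation.

\bigskip
In this article we replace the $O(n\log n)$ bound by one that is never larger, and that is linear for every permutation with a sparse overlap graph.
This holds even if the graph is connected and the distance is $\Theta(n)$.
The approach is nested dissection~\cite{LRT}: we solve small pieces of the graph separately, and splice their solutions together in linear time.

\subsection{Basic definitions and notation}

Let $\pi=(0~\pi_1\cdots\pi_n~n+1)$ be a signed permutation other than the identity, and let $\pos(q)$ be the index of $\pm q$.
For $1\le i\le j\le n$, the \emph{reversal} $\rho(i,j)$ inverts the order and the signs of $\pi_i,\dots,\pi_j$.
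The least number of reversals that turn $\pi$ into the identity is $d$.
We use a word RAM with $\Theta(\log n)$-bit words, and logarithms in base two.
We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.

Replace each element $q$ by two points $q^-q^+$ and each element $-q$ by $q^+q^-$, omitting $0^-$ and $(n+1)^+$.
The \emph{overlap graph} $OV(\pi)$ has a vertex for each pair $(q^+,(q+1)^-)$, $0\le q\le n$, and two vertices are adjacent when their points alternate.
A vertex is \emph{good} if $q$ and $q+1$ have opposite signs, and is \emph{bad} otherwise.

We use two measures of the difficulty of $\pi$.
Given an ordering of the vertices of a graph $H$, let $b(v)$ be the number of neighbors that precede $v$.
Define
\[
\Phi(H)=\min_{\text{orderings}}\ \sum_v\log(1+b(v)),
\qquad
\Lambda(\pi)=\sum_{q=0}^{n}\log|\pos(q+1)-\pos(q)|.
\]
Sums of the second kind are familiar from adaptive comparison sorting~\cite{HRR}.
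The degree of vertex $q$ is $O(|\pos(q+1)-\pos(q)|)$, so $\Phi(OV(\pi))\le\Lambda(\pi)+O(n)$.

\subsection{Overview}

The algorithm of~\cite{Swenson} builds its answer as a list of pairs of elements rather than pairs of indices.
Our main theorem treats both kinds of output.

\begin{theorem}\label{thm:main}
A minimum-length sequence of reversals sorting $\pi$ can be computed deterministically
\begin{enumerate}
\item[(a)] in $O(n+\Phi(OV(\pi)))$ time, with each reversal given by the two pairs of consecutive elements between which it cuts;
\item[(b)] in $O(n+\min\{\Lambda(\pi),\,d\log d\})$ time, with each reversal given as $\rho(i,j)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $OV(\pi)$ has $m$ edges, the time in (a) is $O(n+d\log(2+m/d))$.
It is $O(n)$ if deleting some $O(n/\log n)$ vertices leaves $O(n)$ edges.
The time in (b) is $O(n\log(2+\ell))$, where $\ell=\frac1n\sum_q|\pos(q)-q|$.
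\end{corollary}
\begin{proof}
A vertex is isolated if its two points are consecutive, and a reversal brings together the points of at most two vertices.
So at most $2d$ vertices are not isolated, and the first bound follows from $\sum_v b(v)=m$ by concavity.
For the second, put the deleted vertices last.
For the third, apply concavity to $\sum_q|\pos(q+1)-\pos(q)|\le n+1+2n\ell$.
\end{proof}

Section~\ref{sec:splice} divides a problem at an intermediate configuration, and combines the solutions of the pieces.
Section~\ref{sec:grading} chooses the divisions so that most vertices fall into small pieces.
Section~\ref{sec:indices} computes indices.
Section~\ref{sec:algorithm} returns to permutations, deals with hurdles, and proves Theorem~\ref{thm:main}.

\subsection{Chord diagrams}

Our subproblems are chord diagrams.
This is the setting of Euler circuits in 4-regular graphs, whose relation to reversals was developed by Brijder~\cite{Brijder}.

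A \emph{diagram} $D$ is a circle with distinct points joined in pairs by chords.
The chords are its \emph{vertices}, and each is colored good or bad.
Two vertices are adjacent if they cross.
The pieces of the circle between consecutive points are \emph{links}, and the four link ends at the points of a vertex are its \emph{ports}.
The restriction $D[Q]$ erases the chords outside $Q$.
Let $A$ be the adjacency matrix over $\mathbb F_2$, with diagonal entry $1$ at good vertices, and let $A[Q]$ denote a principal submatrix.

Direct the circle.
To \emph{switch} a vertex, cut the circle at its two points and reconnect the ports.
At a good vertex we join the two incoming ports, and the two outgoing ports; this reverses one side of the chord.
At a bad vertex we join each incoming port to the outgoing port at the other point.

\begin{theorem}[extended Cohn--Lempel equality, Traldi~{\cite[Theorem 4]{Traldi}}]\label{thm:nullity}
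Simultaneously switching the vertices of $X$ produces $1+\operatorname{nullity}A[X]$ closed curves.
\end{theorem}

Call $X$ \emph{feasible} if $\det A[X]=1$; the empty set is feasible.
A set is feasible if and only if all of its connected components are.
A feasible set with no good vertex has even size, since its matrix is alternating.

Switching a feasible set $X$ gives a single curve.
This curve is a diagram $D*X$ on the same vertices, colored so that each vertex has the same two ways of connecting its ports as before.
It is found in linear time by following the curve, and
\begin{equation}\label{eq:pivot}
W\text{ is feasible in }D*X\iff W\mathbin{\triangle}X\text{ is feasible in }D.
\end{equation}
On matrices, this operation is the principal pivot transform.

\begin{definition}
A \emph{chain} of $D$ is an ordering of all its vertices in which every prefix is feasible.
An \emph{instance} is a connected diagram that has a good vertex, and whose entire vertex set is feasible.
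\end{definition}

By~\eqref{eq:pivot}, each vertex of a chain is good when its turn comes, so a chain is a sequence of reversals.
Every instance has a chain; this is the Hannenhalli--Pevzner theorem in matrix form~\cite{HP,CD}.
Note that the first vertex of each component of a prefix is good in $D$, since it is isolated in the prefix that it ends.

We will use three elementary facts about diagrams.

\begin{lemma}\label{lem:pivot}
Let $X\subseteq Q$ with $X$ feasible.
Then $Q$ has the same components in $D$ and in $D*X$, and it contains a good vertex in one if and only if it does in the other.
\end{lemma}
\begin{proof}
Let $A'$ be the matrix of $D*X$.
Suppose that $Q$ splits into $Q_1$ and $Q_2$ with no edge of $D$ between them.
Determinants of subsets of $Q$ factor accordingly, so~\eqref{eq:pivot} gives $\det A'[\{u,v\}]=A'_{uu}A'_{vv}$ for $u\in Q_1$ and $v\in Q_2$.
Hence $A'_{uv}=0$.
If $Q$ has no good vertex in $D$, then $|X|$ is even, so $X\mathbin{\triangle}\{v\}$ is infeasible for every $v\in Q$.
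The converses follow from $(D*X)*X=D$.
\end{proof}

\begin{remark}\label{rem:arcs}
The points of a connected set $C$ cut the circle into the \emph{arcs} of $C$.
A chord outside $C$ has a neighbor in $C$ exactly when its points lie in different arcs.
Thus, a connected set outside $C$ with no neighbor in $C$ lies in a single arc.
\end{remark}

\begin{lemma}\label{lem:forest}
A spanning forest of the graph of a diagram can be found in linear time.
\end{lemma}
\begin{proof}
We use a scan similar to that of~\cite{BMY}.
Cut the circle open and keep the currently open chords in order of opening, divided into consecutive groups, one for each tree that has an open chord.
When $v$ closes, the open chords that cross it are those opened after it.
Join $v$ to one member of each later group, merge these groups with that of $v$, and remove $v$, dropping its group if it is now empty.
Each step is charged to a point or to a new forest edge.
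\end{proof}

\section{Splicing}\label{sec:splice}

Let $D$ be an instance on vertex set $V$, and let $Z$ be feasible.
We would like to switch $Z$ first and $V\setminus Z$ afterwards, but either half may have components with no good vertex.
Tannier, Bergeron, and Sagot~\cite{TBS} sort such a component just before the reversal that created it.
We apply their idea in both directions of time.

\subsection{Combining chains}

Put $B=D*Z$.
In this subsection, adjacency, colors, and feasibility refer to $B$.
The vertices of $Z$ are \emph{early} and the others are \emph{late}.
A \emph{part} is a component of $B[Z]$ or of $B[V\setminus Z]$; it is \emph{good} if it has a good vertex, and \emph{bad} otherwise.
Every part is feasible by~\eqref{eq:pivot}.
By Lemma~\ref{lem:pivot}, $B$ is connected and has a good part.

Each part $J$ gives a subinstance $I(J)$.
If $J$ is good then $I(J)=B[J]$.
If $J$ is bad, the algorithm chooses a neighbor $a\notin J$, and $I(J)$ is $B[J+a]$ with $a$ colored good.
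To see that this is an instance, let $M$ be the matrix of $J$, and let $\beta$ be the adjacency vector of $a$.
The determinant is $1+\beta^{T}M^{-1}\beta=1$, because the inverse of an alternating matrix is alternating.
Every chain of this subinstance begins with $a$, its only good vertex.

\begin{algorithm}[H]
\caption{Combine the chains of the parts.}\label{alg:splice}
\begin{algorithmic}[0]
\Procedure{Splice}{$D,Z$}
\State choose a good part as the \emph{root}
\State $\Sigma\gets$ a chain of its subinstance, reversed if the root is early
\For{each other part $J$, in breadth-first order from the root}
  \State $a\gets$ the first (if $J$ is early) or last (if late) neighbor of $J$ in $\Sigma$
  \State $\sigma\gets$ a chain of $I(J)$ without $a$, reversed if $J$ is early
  \If{$J$ is late and bad, or early and good}
    \State insert $\sigma$ immediately before $a$
  \Else
    \State insert $\sigma$ immediately after $a$
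  \EndIf
\EndFor
\State \textbf{return} $\Sigma$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We call $a$ the \emph{anchor} of $J$.
The \emph{round} of a part is its distance from the root in the adjacency graph of the parts.
That graph is bipartite, so adjacent parts have consecutive rounds.

Correctness is expressed in terms of cuts.
The \emph{state} at a cut of $\Sigma$ is the set of early vertices after the cut, together with the late vertices before it.
Once $\Sigma$ contains all of $V$, the state after a prefix $P$ is $P\mathbin{\triangle}Z$.

\begin{lemma}\label{lem:splice}
\textsc{Splice} returns a chain of $D$.
\end{lemma}
\begin{proof}
By~\eqref{eq:pivot} it suffices to show that all states stay feasible.
This is true for the root.
Reversing $\Sigma$ while exchanging early and late preserves the states, so we need only consider the insertion of a late part $J$.

Let $W+a$ and $W$ be the old states just before and just after $a$.
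Since $a$ is the last neighbor of $J$, neither $W$ nor any later old state contains a neighbor of $J$.
The states before the insertion are unchanged, and those after both $a$ and $\sigma$ gain the feasible component $J$.

If $J$ is good, the remaining states are $W\cup P$ for prefixes $P$ of $\sigma$.
These are unions of two feasible sets with no edge between them.
If $J$ is bad, the remaining states are $W\cup P+a$.
Taking the Schur complement of $W$ changes only the diagonal entry of $a$, which becomes $1$ because $W$ and $W+a$ are feasible.
The result is the matrix of the prefix $a,P$ of a chain of $I(J)$, which is nonsingular.
\end{proof}

There may be quadratically many edges between parts, but we do not have to visit them.

\begin{lemma}\label{lem:splicetime}
Apart from solving its subinstances, \textsc{Splice} takes $O(|V|)$ time.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:forest} gives the parts, and one pass around the circle gives their diagrams.
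It remains to find the anchors.

By Remark~\ref{rem:arcs}, the convex hulls of the early parts are disjoint.
They divide the rest of the disk into faces, and the incidence graph of hulls and faces is a tree, which is built by a scan with a stack.
A late chord is adjacent to exactly those early parts that lie on the tree path between the faces of its two points.
Build the analogous tree for the late parts.

Suppose that round $i$ consists of early parts.
Scan the vertices of round $i-1$ in their order in $\Sigma$.
For each of them, enumerate and contract the uncontracted edges of its tree path, and make it the anchor of each part met that is neither placed nor anchored.
No part is missed, since a part is placed or anchored by the time one of its edges is contracted.
For a late round, scan in the opposite order.

To enumerate the edges, take the top nodes of the contracted sets at the two ends of the path, and repeatedly contract the edge above the deeper one.
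This takes linear total time with union-find on a fixed tree~\cite{GT}.
Finally, the order of the vertices of round $i$ in $\Sigma$ is read off from the order of their anchors.
\end{proof}

\subsection{Choosing the intermediate set}

Any set can be adjusted to a feasible one, in either direction.

\begin{lemma}\label{lem:round}
Let $Y\subseteq V$ in an instance, and let $\nu=\operatorname{nullity}A[Y]$.
Then $\nu\le\min\{|Y|,|V\setminus Y|\}$, and in linear time we can find feasible sets $Y^-\subseteq Y\subseteq Y^+$ that each differ from $Y$ in $\nu$ vertices.
The vertices of $Y\setminus Y^-$ are bad in $D*Y^-$.
\end{lemma}
\begin{proof}
Switch $Y$, and regard each vertex as an edge between the curves that pass through it.
The $\nu+1$ curves are connected by the edges of $Y$, since $\emptyset$ is feasible.
They are also connected by the edges of $V\setminus Y$, since $V$ is feasible.
Changing the connection at a vertex on two different curves merges them.
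A spanning tree of the first kind therefore gives $Y^-$, and one of the second kind gives $Y^+$.
As $|Y^-|=\operatorname{rank}A[Y]$, no larger subset of $Y$ is feasible.
\end{proof}

This gives the routine that we will use on small pieces.

\begin{lemma}\label{lem:small}
A chain of an instance with $k$ vertices can be found in $O(k\log(k+1))$ time.
\end{lemma}
\begin{proof}
Use exhaustive search if $k<10$.
Otherwise take any $Y$ of size $\lceil k/3\rceil$ and call \textsc{Splice}$(D,Y^+)$, solving the subinstances recursively.
Each has at most $2\lceil k/3\rceil+1\le 0.9k$ vertices.
The root has no anchor, so $\sum_J(|I(J)|-1)\le k-1$.
Charging one-vertex calls to their callers, each of the $O(\log k)$ levels of the recursion takes $O(k)$ time.
\end{proof}

\section{Gradings}\label{sec:grading}

To do better than Lemma~\ref{lem:small}, we choose $Z$ to be large while having small components.
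Put $\tau_j=2^{2^j}$.

\begin{definition}
A \emph{grading} assigns an integer $g(v)\ge0$ to each vertex so that, for every $j$, the vertices of grade at most $j$ induce components of size at most $\tau_j^8$.
Its \emph{cost} is $\sum_v2^{g(v)}$.
\end{definition}

\subsection{Sorting a graded instance}

\begin{algorithm}[H]
\caption{Find a chain of a graded instance, starting at stage $j=0$.}\label{alg:graded}
\begin{algorithmic}[0]
\Procedure{SortGraded}{$D,j$}
\If{$D$ has at most three vertices} \textbf{return} a chain of $D$
\EndIf
\State $Y\gets$ the graded vertices of grade at most $j$
\State \textbf{return} \textsc{Splice}$(D,Y^-)$, solving
\State \quad the subinstances of early parts by Lemma~\ref{lem:small}, and
\State \quad those of late parts by \textsc{SortGraded}$(I(J),j+1)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\noindent The copy of the anchor in the subinstance of a bad late part is treated as \emph{ungraded}.

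\begin{lemma}\label{lem:graded}
\textsc{SortGraded}$(D,0)$ takes time linear in the cost of the grading.
\end{lemma}
\begin{proof}
Every call at stage $j$ has two properties.

First, for each $i\ge j$ the vertices of grade at most $i$ induce components of size at most $\tau_i^8$.
This set contains $Y^-$, so the property passes to the next stage by Lemma~\ref{lem:pivot}.

Second, there is at most one ungraded vertex, and if there is one then it is the only good vertex.
Indeed, suppose that $D$ has such a vertex $u$.
Lemma~\ref{lem:pivot}, applied to $V-u$ and to $V$, shows that $u$ is the only good vertex of $B$.
Its part is therefore the root, which receives no anchor.

By the first property, a call with $k$ vertices takes $O(k2^j)$ time, excluding its calls at stage $j+1$.
Suppose that $r$ of its vertices have grade greater than $j$.
By the second property and Lemma~\ref{lem:round}, there are at most $2(r+1)$ late vertices.
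A bad part has at least two vertices, so the late subinstances have total size at most $3(r+1)$.
If $r=0$ they are solved at once, and otherwise their total size is at most $6r$.
Each vertex is a graded vertex of at most one call per stage, so the total time is
\[
O\Big(\sum_{j\ge0}2^j\,\big|\{v:g(v)\ge j\}\big|\Big)=O\Big(\sum_v2^{g(v)}\Big).\qedhere
\]
\end{proof}

\subsection{Sparse overlap graphs}

Sparse circle graphs are known to have small separators (see~\cite{HIMW} and its references).
We need to find separators at every scale without reading the edges, while tolerating dense regions.
The following theorem will be applied to a small auxiliary graph.

\begin{theorem}[Aleksandrov and Djidjev~\cite{AD}]\label{thm:separator}
Given a planar graph with $p$ vertices and a number $s\ge1$, one can find in $O(p)$ time a set of $O(p/\sqrt s)$ vertices whose removal leaves components of size at most $s$.
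\end{theorem}

\begin{lemma}\label{lem:phi}
For a diagram with $k$ vertices and graph $H$, a grading of cost $O(k+\Phi(H))$ can be found in $O(k+\Phi(H))$ time.
\end{lemma}
\begin{proof}
Cut the circle open.
Consider a scale $j$ with $\tau_j^4<2k$, and write $\tau=\tau_j$ and $s=\tau^4$; at larger scales there is nothing to ensure.
Divide the line into $p\le4k/s$ \emph{cells} of $s$ consecutive points, the last possibly shorter.
A \emph{bundle} is the set of all chords having a given pair of cells.
Two chords \emph{clash} if they cross and their points lie in four different cells.
We discard chords in two steps.
\begin{enumerate}
\item Discard the chords of a maximal matching of clashing pairs.
The remaining chords define an outerplanar graph on the cells.
\item Apply Theorem~\ref{thm:separator} to this graph, and discard the chords that have a point in a removed cell.
\end{enumerate}
Two surviving chords that cross must share a cell.
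Each component of survivors thus occupies at most $s$ cells, and has at most $s^2=\tau^8$ vertices.
We do this at every scale, starting each time from all the chords.
Let $g(v)$ be one more than the largest scale at which $v$ is discarded, or $0$ if there is none.
Then $g$ is a grading.

To bound the cost, fix an ordering that attains $\Phi(H)$.
Call $v$ \emph{light} if $b(v)<\tau$, and let $h_j$ be the number of other vertices.
The light vertices contain no complete bipartite subgraph $K_{\tau,\tau}$, and they can be properly colored with $\tau$ colors.
Each color class defines an outerplanar graph on the cells.
So at most $2\tau p$ bundles between distinct cells contain a light chord.

Let $F$ consist of the chords that are not light, together with the light chords of each bundle between distinct cells that has fewer than $\tau$ of them.
Then $|F|\le h_j+2\tau^2p$.
Two clashing chords outside $F$ would yield a $K_{\tau,\tau}$ of light chords, so every clashing pair meets $F$.
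Step 1 therefore discards at most $2|F|$ chords, while step 2 discards $O(p\sqrt s)$.
The number discarded at scale $j$ is
\[
\delta_j=O(h_j+k/\tau_j^2).
\]
Since $\sum_{j:\,\tau_j\le b}2^j\le2\log(1+b)$, the cost is at most $k+\sum_j2^{j+1}\delta_j=O(k+\Phi(H))$.

For the running time, note that there are at most $\delta_j+3p$ bundles at scale $j$.
Those of the next scale are obtained from them by radix sorting and concatenating lists.
For step 1, order the ends of the bundles within each cell so that bundles sharing a cell do not cross.
Scan the bundles between distinct cells, keeping a list, in order of opening, of the open bundles that have unmatched chords.
When a listed bundle closes, it clashes with all later ones in the list.
Match its chords with those of the last bundle, dropping exhausted bundles, until it is exhausted or is itself last; then remove it.
The matching is maximal.
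After an initial $O(k)$ time, each scale thus accounts for $O(p+\delta_j)$ time.
\end{proof}

\subsection{Short chords}

Indices will require a more rigid kind of grading.
An \emph{interval grading} is given by partitions of the cut-open circle into intervals, again called cells, one partition for each scale $j$.
Each partition refines the next, a cell of scale $j$ has at most $\tau_j$ points, and $g(v)$ is the least scale at which the points of $v$ share a cell.
Let $\lambda(v)$ be the difference between the ranks of the two points of $v$.

\begin{lemma}\label{lem:interval}
For a diagram with $k$ vertices, an interval grading of cost $O(k+\sum_v\log\lambda(v))$ can be found in the same amount of time.
\end{lemma}
\begin{proof}
At scale $0$ put a boundary after every second point.
To pass to scale $j+1$, keep one residue class modulo $\tau_j$ of the boundaries, so that consecutive boundaries are $\tau_{j+1}$ points apart.
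If there are fewer than $\tau_j$ boundaries, keep none and stop.

A chord with $\lambda(v)\le\tau_j$ spans at most one boundary of scale $j$.
Choose the residue class spanned by the fewest such chords.
Then at most $k/\tau_j+|\{v:\lambda(v)>\tau_j\}|$ chords have grade greater than $j+1$, and summing gives the cost.
Each step examines only the current boundaries and the chords that span one.
\end{proof}

\section{Indices}\label{sec:indices}

A chain says which reversals to perform, but not where they lie when their turn comes.
In this section we locate them, within the time bound of Lemma~\ref{lem:graded}, when the grading is an interval grading.

Give the links positive integer lengths, which add up when chords are erased.
The \emph{shape} of a set $Q$ in a feasible state $W$ of a diagram $B$ is the weighted diagram $(B*W)[Q]$, with its ports named, up to rotation and reflection.
Equivalently, it records the coordinates and directions of these ports up to an isometry of the circle.
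An isometry is determined by the image of one port.
So, given the shape of $Q$, the location of one port yields the location of any other in constant time.

The \emph{trace} of a chain lists, for each two consecutive vertices $x,y$, the shape of $\{x,y\}$ just after $x$ is switched.
Fix an origin inside a link, and let each switch reverse the side away from the origin.
Then the trace and the locations of all vertices at their switches determine each other in linear time.

\subsection{Two tools}

The first tool handles a small number of large steps.

\begin{lemma}\label{lem:replay}
Let nonempty sets $X_1,\dots,X_p$ be switched in turn, each leaving a single curve, and let $Q_0,\dots,Q_p$ be vertex sets.
The shapes of all $Q_i$ after $i$ steps can be found in $O(k\log(p+2))$ time, where $k$ is the total size of the diagram and the sets.
\end{lemma}
\begin{proof}
Recurse on the first half of the sequence, with the diagram restricted to the vertices mentioned there.
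Then perform all its switches in one linear-time pass, and treat the second half in the same way.
\end{proof}

The second says when a switch can be ignored.

\begin{lemma}\label{lem:rigid}
Let $C$ be connected, and let $W$ be feasible, disjoint from $C$, and without a neighbor in $C$.
\begin{enumerate}
\item[(i)] Switching $W$ rearranges each arc of $C$ internally and preserves its length.
An arc with no point of $W$ is unchanged.
\item[(ii)] If $C$ is feasible and $Q$ lies in one arc of $C$, then $Q$ has the same shape in states $W$ and $W\cup C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each chord of $W$ lies in one arc, so each arc is cut and reconnected within itself.
No closed curve splits off, which proves (i).
Switching $C$ afterwards moves each arc rigidly, which proves (ii).
\end{proof}

\subsection{A local model for each part}

Fix a call of \textsc{Splice} with output $\Sigma$; adjacency again refers to $B$.
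The \emph{children} of a part $K$ are the parts anchored in $K$, and $K^+$ is the connected set formed by $K$ and its children.
The \emph{block} of $K$ consists of $K$ and all its descendants.
The \emph{unit} of a vertex $y$ consists of $y$ and the blocks of the parts anchored at $y$.
Blocks and units are intervals of $\Sigma$.
The block of $K$ is a sequence of \emph{steps}, each being a vertex of $K$ or the block of a child.

All the cuts within or at the ends of the block of $K$ have the same state outside the block; call this set $U(K)$.
Let $a$ be the anchor of $K$.
By the insertion rule, $a\in U(K)$ exactly when $K$ is bad.
For the root, $U(K)$ is empty and $a$ is to be omitted.

The insertion rule also shows that an early vertex precedes each late neighbor, unless one of the two is the anchor of a bad part containing the other.
We record the consequence.

\begin{remark}\label{rem:edges}
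If adjacent vertices of different parts belong to the same state, then one is the anchor of a bad part containing the other, and the cut lies between them.
\end{remark}

\begin{lemma}\label{lem:outside}
The only edges between $U(K)$ and the block of $K$ join $a$ to $K$.
Both $U(K)$ and $U(K)-a$ are feasible.
\end{lemma}
\begin{proof}
Every vertex of the block belongs to the state at one of its ends, so the first claim follows from Remark~\ref{rem:edges}.
At the end of the block where $K$ is absent from the state, $U(K)$ is then a union of components of the state, and so it is feasible.

Suppose that $K$ is bad, and let $y$ follow $a$ in the chain of $I(K)$.
At one end of the unit of $y$, the state meets $K$ in $y$ alone.
By Remark~\ref{rem:edges}, $U(K)+y$ is a union of components of that state, and so it is feasible.
In this set $y$ is bad, and its only neighbor is $a$.
Expanding the determinant along the row and column of $y$ shows that $U(K)-a$ is feasible.
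\end{proof}

The \emph{model} $M(K)$ is the shape of $K^++a$ in state $U(K)-a$.
The next lemma says that models are easy to build, and that they contain what we need.

\begin{lemma}\label{lem:model}
Models have the following properties.
\begin{enumerate}
\item[(i)] $M(K)$ agrees with $B$ on $K^+$, including lengths, and the points of $a$ lie in the same arcs of $K^+$ as in $B$.
It contains a weighted copy of $I(K)$.
It can be built in $O(|K^+|)$ time from the shape of $K+a$ in state $U(K)$.
\item[(ii)] If $S$ is the state at an end of a step of $K$, then the shape of $K+a$ in state $S$ is obtained by switching $S\cap(K^++a)$ in $M(K)$.
\item[(iii)] If $J$ is a child anchored at $y$, then the shape of $J+y$ in state $U(J)$ is obtained by switching $U(J)\cap(K^++a)$ in $M(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first sentence of (i) is Lemma~\ref{lem:rigid}(i), with $C=K^+$ and $W=U(K)-a$.
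If $K$ is bad, then $a$ is good in the model because $U(K)$ is feasible, and we have a copy of $I(K)$.
To build the model, switch $a$ in the given shape if $K$ is bad, and insert its two points into $B[K^+]$ by their coordinates relative to $K$.
All the diagrams $B[K^+]$ are prepared in one pass, since a vertex occurs in at most two of them.

In (ii) and (iii), the members of the state that are left out form whole parts, each a proper descendant of a child of $K$.
By Remark~\ref{rem:edges}, such a part has no neighbor in the rest of the state.
Its round exceeds that of $K$ by at least two, so it has no neighbor in $K+a$.
In (iii) it has no neighbor in $J$ either, by Lemma~\ref{lem:outside}.
The sets $K+a$ and $J+y$ are connected, so Remark~\ref{rem:arcs} and Lemma~\ref{lem:rigid}(ii) allow us to remove these parts one at a time.
\end{proof}

\subsection{Computing the trace}

\begin{lemma}\label{lem:trace}
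For a weighted instance with an interval grading, the trace of the chain returned by \textsc{SortGraded} can be found in time linear in the cost of the grading.
\end{lemma}
\begin{proof}
We make a second pass over the calls of \textsc{SortGraded}, now with lengths.
By the proof of Lemma~\ref{lem:graded}, it suffices to spend $O(k2^j)$ time on a call with $k$ vertices at stage $j$, with one recursive call for each late part.
Switching $Y^-$ acts within the cells of scale $j$, so the cells of this and all larger scales remain intervals in $B$ and in the subinstances.
In particular, each early part lies in one cell of scale $j$, which holds at most $\tau_j+2$ points, counting those of an ungraded vertex.

For each part $K$ we compute
\begin{enumerate}
\item the shape of $K+a$ at both ends of its block;
\item for consecutive vertices $x,y$ of $K$, the shape of $\{x,y\}$ at the cut between their units;
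\item for each child $J$ anchored at $y$, the shape of $J+y$ in state $U(J)$.
\end{enumerate}
These suffice.
Walk along $\Sigma$ while holding the location of one vertex, starting with the first vertex of the root as it lies in $D$.
Item 1 takes us from an anchor to the first vertex of its child, and from the last vertex of the child back to the anchor.
Item 2 takes us from one vertex of a part to the next.
When the vertex held is switched, its new location follows from its old one.
Thus every vertex is located at its switch.

We treat the parts from the root downward, so item 3 supplies the model of each part before it is needed.
By Lemma~\ref{lem:model}, all three items can be computed inside $M(K)$.
Item 1 takes $O(|K^+|)$ time.

\medskip\noindent\emph{Early parts.}
Every child has a point in the cell of $K$, so $K$ has $O(\tau_j)$ steps.
Lemma~\ref{lem:replay}, with each child switched as one set, gives items 2 and 3 in $O(|K^+|2^j)$ time.

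\medskip\noindent\emph{Late parts.}
Recursively compute the trace of the copy of $I(K)$ in $M(K)$.
We use the following property.
\begin{quote}
($*$) If a prefix $P$ of the chain of $I(K)$ has no neighbor in a child $C$, then $P$ lies in one arc of $C$.
\end{quote}
Each component of $P$ lies in one arc, and contains a good vertex.
So ($*$) holds when $I(K)$ has only one good vertex, as is the case if $K$ is bad or if $D$ has an ungraded vertex.
In the remaining case, Lemma~\ref{lem:round} shows that each good vertex of $K$ has grade greater than $j$.
It therefore has a point outside the cell of $C$, and all such points lie in the same arc of $C$.
This proves ($*$).

Now fix $y\in K$.
Let $P$ be the prefix before $y$ in the chain of $I(K)$, and let $x$ be its last vertex, if any.
We know the shape of $\{x,y\}$ in state $P$ of the model.
A child $C$ anchored at $y$ has no neighbor in $P$, because $y$ is its first neighbor and $a$ is early.
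By ($*$), one point of $y$ lies in an arc of $C$ that contains no point of $P$.
By Lemma~\ref{lem:rigid}(i), switching $P$ does not change the location of $C$ relative to that point.

We thus know the relative locations, in state $P$, of $x$, $y$, and all the children anchored at $y$.
These children lie in at most two cells.
Sort their $O(\tau_j)$ points, with those of $x$ and $y$, to obtain a weighted diagram.
Switch the children to reach the state at the start of the unit, and apply Lemma~\ref{lem:replay} to the steps of the unit.
This takes $O(2^j)$ time per vertex involved.

The computation ignores the children anchored after $y$, although they belong to the state.
Such a child has no neighbor in $P+y$ or in another child.
By ($*$) and Remark~\ref{rem:arcs}, one of its arcs contains $P+y$ and all the children anchored at $y$.
Lemma~\ref{lem:rigid}(ii) shows that it does not affect the shapes computed.
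We have therefore obtained items 2 and 3 in $O(|K^+|2^j)$ time.

Summing over the parts gives $O(k2^j)$, since $\sum_K|K^+|\le2k$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

Close the line of points of $\pi$ into a circle, obtaining a diagram $D(\pi)$ whose graph is $OV(\pi)$.
Its links alternate between \emph{element links} and \emph{reality links}.
An element link joins $q^-$ to $q^+$, with a single link standing for both $n+1$ and $0$.
By the definition of the colors, switching a vertex joins its two element links to each other, and its two reality links to each other.

Switching every vertex gives one curve of element links, in sorted order, and $c$ curves of reality links.
The latter are the \emph{cycles} of the breakpoint graph~\cite{Brijder}, and they partition the vertices.
Bafna and Pevzner~\cite{BP} proved that $d\ge n+1-c$.
Switching all but one vertex of each cycle gives a single curve with the elements in sorted order, because the reality links of a cycle then form a path between the points of its remaining vertex.

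\subsection{Permutations without bad components}

A \emph{bad component} of $\pi$ is a component of $OV(\pi)$ with at least two vertices, none of them good.
If there is none, we only have to choose the omitted vertices with some care.

\begin{lemma}\label{lem:basis}
If $\pi$ has no bad component, then in $O(n)$ time we can find a set $X$, omitting exactly one vertex of each cycle, such that every component of $D(\pi)[X]$ is an instance.
\end{lemma}
\begin{proof}
The points of a cycle are paired by reality links.
So the number of them strictly between the points of a chord $v$ is odd exactly when $v$ is good and belongs to the cycle.
This says that the indicator vector of each cycle lies in the kernel of $A$.
By Theorem~\ref{thm:nullity} these $c$ vectors span the kernel, and it follows that each cycle lies within one component.

Using Lemma~\ref{lem:forest}, order each component that has a good vertex so that it begins with a good vertex, and every other vertex has an earlier neighbor.
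Omit the last vertex of each cycle.
This omits the isolated bad vertices, which are cycles by themselves.
It keeps the first vertex of every other component, since a cycle with one vertex has a zero column in $A$.

Let $v$ be any other kept vertex, and let $u$ be an earlier neighbor.
If $u$ is omitted, its column is the sum of the other columns of its cycle.
One of those vertices is then adjacent to $v$, and it is earlier than $u$ and kept.
So each component stays connected and retains a good vertex.
Finally, $X$ is feasible, as noted above.
\end{proof}

\subsection{Hurdles}

A \emph{hurdle} is a bad component whose points are consecutive on the circle, among the points of all bad components.
A reversal \emph{merges} two hurdles if it cuts a reality link of each.
We use the standard way of removing them.

\begin{theorem}[Hannenhalli and Pevzner~\cite{HP}, in the form of~\cite{KST}]\label{thm:hurdles}
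The following procedure gives a prefix of a minimum-length sorting sequence, after which there is no bad component.
\begin{enumerate}
\item Apply at most one suitable reversal, which cuts a simple hurdle.
\item While there are at least four hurdles, merge any two that are not consecutive on the circle.
The hurdles that remain are exactly the others.
\item Apply at most two more suitable reversals.
\end{enumerate}
The hurdles, and the reversals of steps 1 and 3, can be found in linear time~\cite{KST,BMY}.
\end{theorem}

We cannot simply apply these reversals first, since a single reversal can make a sparse overlap graph dense.
Instead we add them to the diagram as new chords.

\begin{lemma}\label{lem:reduce}
In $O(n)$ time we can add a set $R$ of chords to $D(\pi)$, with points on reality links, and select a set $X$ of original vertices, such that the restriction $E$ to $R\cup X$ has the following properties.
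\begin{enumerate}
\item[(i)] $E$ has $d$ vertices, its components are instances, and any chain of $E$ sorts $\pi$.
\item[(ii)] Each point of the line is spanned by $O(1)$ chords of $R$.
\item[(iii)] Given a chain of $E$, the elements next to the cuts of all its reversals can be listed in $O(n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
After step 1 of Theorem~\ref{thm:hurdles}, choose one reality link in each hurdle, and number these links from left to right.
In step 2, always merge the first and third that remain.
The pairs merged are $(1,3),(2,5),(4,7),(6,9),\dots$.
Each of these reversals flips just one remaining chosen link and preserves their order, so their directions are maintained in constant time.

Record each reversal of the three steps as a chord between the two places that it cuts, colored so that its switch makes the same connections.
These chords form $R$.
One traversal, with the chords found so far switched, gives the permutation needed for step 3.
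Another gives the final permutation $\pi'$.
Let $X$ be the set given by Lemma~\ref{lem:basis} for $\pi'$.

The chords of $R$ in order, followed by chains of the components of $D(\pi')[X]$, form a chain of $E$.
Hence each component of $E$ is feasible and has a good vertex.
This chain is a shortest sorting sequence, by Theorem~\ref{thm:hurdles} and the Bafna--Pevzner bound for $\pi'$.
Every other chain of $E$ has the same length and ends with the same curve, which proves (i).

The two links of a merged pair have numbers that differ by at most three.
So, on the line obtained after step 1, each point is spanned by $O(1)$ chords of step 2.
A prefix of the original line is a union of at most two intervals of that line, and $R$ has at most three other chords.
This proves (ii).

For (iii), keep the curve as an undirected linked list of the elements and the points of unswitched vertices.
A switch changes $O(1)$ pointers, and we find the elements next to a cut by walking from it in both directions.
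The reality links between two consecutive elements come from cycles of $\pi$ that are connected to each other through chords of $R$.
The chords of step 2 join disjoint pairs of cycles, and there are at most three others.
So each walk passes $O(1)$ points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Build $E$ by Lemma~\ref{lem:reduce}.
We grade each of its components, call \textsc{SortGraded} on it, and concatenate the chains.
The result is a minimum-length sorting sequence.

For (a), a chord of $R$ that crosses $v$ spans a point of $v$, so every vertex has $O(1)$ neighbors in $R$.
Placing $R$ ahead of an optimal ordering of $OV(\pi)$ shows that the graph of $E$ has measure at most $\Phi(OV(\pi))+O(n)$.
The measure $\Phi$ is additive over components.
Lemmas~\ref{lem:phi}, \ref{lem:graded}, and~\ref{lem:reduce}(iii) now give the bound.

For (b), the chords of $R$ satisfy $\sum\lambda(v)=O(n)$ by Lemma~\ref{lem:reduce}(ii).
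Each reality link receives $O(1)$ new points, so an original vertex $q$ has $\lambda(q)=O(|\pos(q+1)-\pos(q)|)$.
Moreover, $\lambda(v)<2d$ for every vertex of $E$.
Lemma~\ref{lem:interval} thus gives interval gradings of total cost $O(n+\min\{\Lambda(\pi),d\log d\})$.

Before restricting to $E$, give length $1$ to each piece of a reality link.
Give each element link length $L$, where $L=O(n)$ exceeds the number of such pieces.
The link standing for $n+1$ and $0$ gets length $2L$, with the origin at its midpoint.
Lemma~\ref{lem:trace} locates the reversals of each component, assuming that this component is sorted first.

Concatenate the components in order of their rightmost points.
Sorting a component changes only the interval that it spans, and by Remark~\ref{rem:arcs} this interval contains no point of a later component.
The locations therefore remain valid.
A vertex switched at coordinates $x<y$ performs the reversal $\rho(\lfloor x/L\rfloor,\lfloor y/L\rfloor-1)$.
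\qed

\section{Conclusion}

When the overlap graph is sparse, a shortest sorting sequence costs asymptotically no more than its length does.
Two ingredients lead to this: solutions can be spliced in linear time around any feasible set, and a sparse diagram has a large feasible set with small components.

Two questions remain.
We do not know whether indices can be produced within the bound of Theorem~\ref{thm:main}(a); our proof relies on the cells of an interval grading, notably in property ($*$).
More importantly, $\Phi$ is $\Theta(n\log n)$ when the overlap graph has $\Omega(n^2)$ edges.
On such inputs we only match the bound of~\cite{Swenson}, and it remains open whether every signed permutation can be sorted in $o(n\log n)$ time with $\Theta(\log n)$-bit words.

\end{document}
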